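\documentclass[english]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\Ssm}{\mathcal{S}^{p\text{-}\mathrm{small}}}
\newcommand{\Sbg}{\mathcal{S}^{p\text{-}\mathrm{bigger}}}
\newcommand{\Sall}{\mathcal{S}^{\mathrm{big}}}
\newcommand{\pt}{\mathrm{pt}}
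\newcommand{\hq}{/\!\!/}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cls}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Multiplicative Homotopy Cardinality via Smith Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve a problem of Yanovski. For every prime $p$, including $2$, the Euler
characteristic and the Baez--Dolan homotopy cardinality have a unique common
extension, additive in pushouts and multiplicative in fibrations, to the spaces
generated from a point by finite colimits and colimits over $\pi$-finite
$p$-spaces. This follows from a finiteness theorem for homotopy orbits, which we
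prove by $p$-profinite Smith theory. We also show that these spaces are not all
finite colimits of $\pi$-finite $p$-spaces, and for odd $p$ we extend the
$\ell$-adic extrapolation of Morava--Euler characteristics to the spaces generated
by finite colimits, retracts and arbitrary $\pi$-finite colimits.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Subtraction and division}

Gluing subtracts and symmetry divides. The first principle leads from finite sets
to finite spaces and their Euler characteristic. This invariant is
\emph{additive}, by which we mean that it vanishes on the empty space and satisfies
\[
    \chi(X\cup^h_Z Y)=\chi(X)+\chi(Y)-\chi(Z).
\]
The second principle leads to $\pi$-finite spaces and the homotopy cardinality of
Baez and Dolan \cite{BD},
\[
    |X|=\sum_{x\in\pi_0X}\ \prod_{n\ge1}|\pi_n(X,x)|^{(-1)^n},
\]
which satisfies $|X\hq G|=|X|/|G|$. Baez \cite{Baez} asked for the relation
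between the two. An additive function cannot agree with $|-|$ on all $\pi$-finite
spaces, since the join of $BC_p$ and $BC_q$ is contractible for primes $p\ne q$
(see \cite{Yan}). We therefore fix a prime $p$, and call a $\pi$-finite space
\emph{$p$-finite} if its homotopy groups are $p$-groups. Let $\Ssm$ be the closure
of the $p$-finite spaces under finite colimits.

\begin{thm}[{Yanovski \cite[Theorem A]{Yan}}]
For odd $p$, the homotopy cardinality of $p$-finite spaces extends uniquely to an
additive function on $\Ssm$. The extension is multiplicative on products.
\end{thm}

In this theorem all divisions take place before all subtractions. To allow them in
any order, one passes to the closure $\Sbg$ of the point under finite colimits and
colimits indexed by $p$-finite spaces. Along with the case $p=2$, the following was
left open.

\begin{qst}[{\cite[\S1]{Yan}}]
Is there an additive function $\norm{-}$ on $\Sbg$ with $\norm{\pt}=1$ and
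$\norm{X\hq G}=\norm{X}/|G|$ whenever $BG$ is $p$-finite? Is $\Sbg$ larger than
$\Ssm$?
\end{qst}

\subsubsection*{Generalized homotopy cardinality}

We answer both parts affirmatively, at all primes.

\begin{thmx}\label{A}
For every prime $p$ there is a unique function $\norm{-}\colon\Sbg\to\QQ$ such that
\begin{enumerate}
    \item $\norm{-}$ is additive and $\norm{\pt}=1$.
    \item If $BG$ is $p$-finite and $G$ acts on $X\in\Sbg$, then
    $\norm{X\hq G}=\norm{X}/|G|$.
\end{enumerate}
Its values lie in $\ZZ[1/p]$. Moreover,
\begin{enumerate}\setcounter{enumi}{2}
    \item If $F\to X\to Y$ is a fiber sequence with $F,Y\in\Sbg$ and $Y$ connected,
    then $X\in\Sbg$ and
    \[
        \norm{X}=\norm{F}\cdot\norm{Y}.
    \]
\end{enumerate}
\end{thmx}

\begin{thmx}\label{B}
For every prime $p$ there is an action of $C_p$ on a space $F\in\Ssm$ such that
$F\hq C_p\notin\Ssm$. In particular, $\Ssm\ne\Sbg$.
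\end{thmx}

Theorem \ref{B} shows what has to be overcome in Theorem \ref{A}. A space built
from finitely many $p$-finite pieces can carry an action that is compatible with no
such decomposition.

\subsubsection*{Morava--Euler characteristics}

Let $\chi_n$ be the Euler characteristic with respect to the Morava $K$-theory
$K(n)$ at $p$. Lurie \cite[Corollary 4.8.6]{Ell3} proved that
$\chi_n(K)=|[\TT^n,K]|$ for $p$-finite $K$, where $\TT^n$ is the $n$-torus.
Yanovski's construction rests on the following fact about these numbers.

\begin{thm}[{\cite[Theorem B]{Yan}}]\label{YanB}
If $K$ is $p$-finite and $\ell$ is a prime dividing $p-1$, then
$n\mapsto|[\TT^n,K]|$ extends to a continuous function $\ZZ_\ell\to\QQ_\ell$ whose
value at $-1$ is $|K|$.
\end{thm}

We obtain $\norm{-}$ in a different way, from a finer invariant that also
determines every $\chi_n$. Let $\Sall$ be the closure of the point under finite
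colimits, retracts, and colimits indexed by \emph{all} $\pi$-finite spaces. Let
$\bA$ be the free abelian group on the homotopy types $\cls K$ of connected
$p$-finite spaces.

\begin{thmx}\label{C}
For every prime $p$ there is an additive invariant
\[
    \Sall\longrightarrow\bA\otimes\ZZ_{(p)},\qquad
    X\longmapsto\cls X=\sum_K a_K(X)\cls K,
\]
which sends each connected $p$-finite space to its basis element and has the
following properties.
\begin{enumerate}
    \item The number $\norm X:=\sum_K a_K(X)|K|$ satisfies
    $\norm X=\norm F\cdot\norm Y$ for every fiber sequence $F\to X\to Y$ with
    $F\in\Sall$ and $Y\in\Sbg$ connected.
    \item For all $n\ge0$ we have $\chi_n(X)=\sum_K a_K(X)\,|[\TT^n,K]|$.
    \item If $\ell$ is a prime dividing $p-1$, then $n\mapsto\chi_n(X)$ extends to a
    continuous function $\ZZ_\ell\to\QQ_\ell$ whose value at $-1$ is $\norm X$.
\end{enumerate}
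\end{thmx}

Theorem \ref{YanB} is used only for (3). That statement is empty for $p=2$, and we
do not prove an extrapolation formula at that prime.

\subsubsection*{Relation to Smith theory and earlier work}

We regard the connected $p$-finite spaces as cells. The central result,
Theorem \ref{Finiteness}, says that if the fiber of a fibration over a suitable
$\pi$-finite base is a retract of a finite cell object, then so is the fibration.
Here spaces are $p$-profinitely completed and finitely many suspensions are allowed.
The proof follows the pattern of induction on isotropy in transformation groups
(see \cite{Luck}). Its inputs are Lannes' theory \cite{Lannes} in the profinite form
given by Morel \cite{Morel} and Lurie \cite{Lurie}, and the algebraic Smith theory of
Dwyer--Wilkerson \cite{DW} and Lannes--Zarati \cite{LZ}.

The idea of approaching Baez's question by mapping $p$-finite spaces into
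$p$-profinite ones is due to Berman \cite{Ber}. We also take from him the ordering
of $p$-finite spaces by their top homotopy groups, and the use of Moore--Postnikov
factorizations. His preprint asserts that additive extensions to $\Ssm$ exist at all
primes, and asks at its end whether the resulting cardinality is multiplicative in
fibrations. According to \cite{Yan} it appears to contain a mistake, and we use
none of its results. In place of his M\"obius inversion on sets of homotopy classes
we use spaces of chains of quotients.

Since \cite{Yan}, the cardinalities of $\pi$-finite spaces at each chromatic height
have been computed in \cite{BCSY,BM}, and extended to groups with a finite
classifying space for proper actions in \cite{HP}. At positive heights those
invariants are not multiplicative in fibrations.

\subsubsection*{Outline}

In Section \ref{Sec:Pro} we set up a stable category of $p$-profinite spaces and
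the form of Smith theory that we need. In Section \ref{Sec:Fin} we prove the
finiteness theorem. In Section \ref{Sec:Count} we construct $\cls-$ and deduce
Theorems \ref{C} and \ref{A}. Section \ref{Sec:Ex} contains examples, one of which
proves Theorem \ref{B}.

Categories are $\infty$-categories, and limits and colimits are homotopical.
Connected spaces are non-empty. Unless indicated otherwise, (co)homology has
coefficients in $\FF_p$. We use freely that $\pi$-finite spaces have finite
skeleta. We call a space \emph{admissible} if it is connected and $\pi$-finite and
its universal cover is $p$-finite.

\section{$p$-Profinite Spaces}\label{Sec:Pro}

Let $\cF$ be the category of $p$-finite spaces and let $\hS=\mathrm{Pro}(\cF)$. For
$Y=\lim Y_\alpha$ in $\hS$, put $C^*Y=\colim C^*(Y_\alpha;\FF_p)$. We write
$\Gamma(K,Y)$ for the limit of a diagram $Y$ indexed by a space $K$, and $Y^K$ when
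the diagram is constant. We quote three results.

\begin{itemize}
\item[(P1)] (\cite[Lectures 26--31]{Lurie}, see also \cite{Morel}.) The category
$\hS$ has all limits and colimits. The completion functor $X\mapsto\widehat X$ from
spaces to $\hS$ preserves colimits and cohomology. The functor $C^*$ detects
isomorphisms, takes colimits to limits, and takes cofiltered limits and
totalizations to colimits. If $X$ is simply connected with finitely generated
homotopy groups, then $\pi_*\Map(\pt,\widehat X)=\pi_*X\otimes\ZZ_p$.

\item[(P2)] (\cite{Lannes,Morel,Lurie}.) For $Y\in\hS$ there is a natural
isomorphism $H^*(Y^{BC_p})\cong TH^*Y$, where $T$ is Lannes' functor. The functor
$Y\mapsto Y^{BC_p}$ preserves finite colimits.

\item[(P3)] (\cite{DW,LZ}.) Let $H=H^*BC_p$ and let
$\Fix M=\FF_p\otimes_{TH}TM$ be the left adjoint of the functor $H\otimes-$ from
unstable modules to unstable $H$-modules. If $M$ is finitely generated over $H$,
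then the unit $M\to H\otimes\Fix M$ becomes an isomorphism after inverting a
non-zero class of $H^2$. In particular, $\Fix M$ and the kernel of the unit are
finite dimensional.
\end{itemize}

\subsubsection*{Sections and colimits}

\begin{lem}\label{Straight}
For $p$-finite $Q$, taking colimits gives an equivalence
$\Fun(Q,\hS)\simeq\hS_{/Q}$, whose inverse takes fibers.
\end{lem}

\begin{proof}
The subcategory $\Fun(Q,\cF)\simeq\cF_{/Q}$ is closed under finite limits. Its
objects are cocompact in $\Fun(Q,\hS)$, since limits over $Q$ commute with filtered
colimits of uniformly truncated spaces. Maps into them detect isomorphisms, since
they include the diagrams coinduced from points of $Q$. Hence
$\Fun(Q,\hS)\simeq\mathrm{Pro}(\cF_{/Q})\simeq\hS_{/Q}$. Evaluation at a point
corresponds to taking the fiber. The constant diagram functor corresponds to
$Q\times-$, so their left adjoints correspond as well.
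\end{proof}

For constant diagrams, the first part of the next lemma is Lurie's atomicity theorem
\cite[Lecture 29]{Lurie}. We recall the argument in the form we need.

\begin{lem}\label{Atomic}
Let $K$ be a connected $p$-finite space.
\begin{enumerate}
    \item The functor $\Gamma(K,-)\colon\Fun(K,\hS)\to\hS$ preserves finite colimits.
    \item Let $q\colon Q\to K$ be a map in $\cF$ and let $q_!$ denote the fiberwise
    colimit. For a diagram $Y$ on $Q$, with values in $\hS$ or in the pointed
    category $\hS_*$, there is a natural isomorphism
    \[
        \Gamma(K,q_!Y)\simeq\colim_{s}\Gamma(K,s^*Y),
    \]
    where $s$ runs over the $p$-finite space of sections of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{Straight}, $\Gamma(K,Y)$ is the fiber of $(\colim Y)^K\to K^K$ over
the identity, and taking this fiber preserves colimits. So (P2) gives (1) for
$K=BC_p$. By Fubini, the spaces satisfying (1) are closed under extensions. Suppose
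that $\Omega K$ is connected and satisfies (1). For a point $b\in K$ we have
\begin{equation}\label{Tot}
    \Gamma(K,Y)\simeq\mathrm{Tot}\big(Y_b^{(\Omega K)^\bullet}\big),
\end{equation}
and totalizations commute with finite colimits by (P1). So $K$ satisfies (1). This
proves (1) for all $B^dC_p$ with $d\ge1$, and every $K$ is an iterated extension of
these.

For (2) in the unpointed case, consider the map from $\Gamma(K,q_!Y)$ to the space
of sections of $q$. By Lemma \ref{Straight} its fiber over $s$ is $\Gamma(K,s^*Y)$,
and its source is the colimit of these fibers. The pointed case follows by
collapsing the base points and using (1).
\end{proof}

\subsubsection*{Inverting the suspension}

For a space $B$, let $\cW(B)$ be the Spanier--Whitehead category of $\Fun(B,\hS_*)$,
that is, the colimit of this category along the suspension functor
\cite[\S C.1.1]{SAG}. It is stable, and its objects have the form $\Sigma^{-n}Y$
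with $Y\colon B\to\hS_*$. Put $\cW=\cW(\pt)$. Objects of $\cW$ have reduced
cohomology, and by (P1) an object of $\cW(B)$ vanishes if the cohomology of all its
fibers does.

Functors preserving finite colimits induce exact functors on these categories, and
adjunctions between such functors carry over. This applies to $q^*$ and $q_!$. By
Lemma \ref{Atomic} it also applies to the fiberwise limit $q_*$ when $q$ has
connected $p$-finite fibers. We keep the notation $\colim$ and $\Gamma$ for the
induced functors, so that Lemma \ref{Atomic}(2) still holds. We often omit
pullbacks from the notation.

For a map of spaces $q\colon X\to B$, put $[X]=q_!S^0\in\cW(B)$. Its fiber at $b$ is
$[X_b]$, the completion of $X_b$ with a disjoint base point, and its colimit is
$[X]\in\cW$. Writing $\map$ for mapping spectra, put $UW=\map(S^0,W)$ for $W\in\cW$.
If $Y\to B$ is a map with $Y$ connected and $p$-finite, then by adjunction
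\begin{equation}\label{Corep}
    \map([Y],Z)\simeq U\Gamma(Y,Z)\qquad\text{for } Z\in\cW(B).
\end{equation}

\begin{lem}\label{U}
The spectrum $UW$ is bounded below and $p$-complete, and $H_*(UW)$ is the dual of
$H^*W$. For $p$-finite $Y$ we have $U[Y]=(\Sigma^\infty_+Y)^\wedge_p$. For
$p$-finite $Q$ and $W\in\cW(Q)$ we have $\colim_QUW_x\simeq U(\colim_QW_x)$.
\end{lem}

\begin{proof}
For the first two claims we may take $W=\lim Y_\alpha$ with $Y_\alpha$ pointed and
$p$-finite. By (P1), $\Sigma^rW=\lim\widehat{\Sigma^rY_\alpha}$. Cofiltered limits of
finitely generated $\ZZ_p$-modules are exact, so for $r\ge2$,
\[
    \pi_{j+r}\Map(\pt,\Sigma^rW)
    =\lim_\alpha\ \pi_{j+r}(\Sigma^rY_\alpha)\otimes\ZZ_p.
\]
By Freudenthal's theorem these groups stabilize in $r$, uniformly in $\alpha$. Hence
$UW=\lim(\Sigma^\infty Y_\alpha)^\wedge_p$, which is connective and $p$-complete.
Homology commutes with this limit of connective spectra because $H\FF_p$ has finite
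skeleta.

The last claim holds for finite $Q$ by exactness. In general, replacing $Q$ by its
$r$-skeleton changes both sides only in degrees tending to infinity with $r$. For the
right hand side this is seen on homology, which detects the connectivity of bounded
below $p$-complete spectra.
\end{proof}

\subsubsection*{Smith theory}

A local system of $p$-complete spectra on a connected space is called \emph{free} if
it is induced from a shift of the $p$-complete sphere at a point. We need a standard
form of Nakayama's lemma.

\begin{lem}\label{Nakayama}
Let $N$ be a local system of bounded below $p$-complete spectra on an admissible
space $B$. Let $c\colon B'\to B$ be a finite cover of degree prime to $p$, with $B'$
$p$-finite. If $H_*(\colim_{B'}N)$ vanishes, then $N=0$. If it is finite
dimensional, then $N\oplus\Sigma N$ has a finite filtration with free quotients.
\end{lem}

\begin{proof}
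Passing to a component, we may assume that $B'$ is connected. Suppose $N\ne0$ and let
$\pi$ be the lowest non-zero homotopy group of a fiber, in degree $m$. By
completeness $\pi/p\ne0$. As $\pi_1B'$ is a finite $p$-group, the coinvariants
$(\pi/p)_{\pi_1B'}=H_m(\colim_{B'}N)$ are non-zero. This proves the first claim.

An element of $\pi$ with non-zero image in $H_m$ defines a map from a free local
system to $c^*N$, and passing to the cofiber lowers the dimension of the homology by
one. So $c^*N$ has a finite filtration with free quotients, and hence so does
$c_!c^*N$. By the transfer, $c_!c^*N\simeq N\oplus N'$ for some $N'$. The cofiber of
its endomorphism $0\oplus1$ is $N\oplus\Sigma N$.
\end{proof}

Call $W\in\cW$ \emph{finite} if $H^*W$ is finite dimensional. By Lemma \ref{U}, we can
cone off bottom classes in the same way, so a finite object is built from finitely
many spheres.

\begin{prop}\label{Smith}
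Let $K$ be connected and $p$-finite, and let $V\in\cW(K)$ have finite fiber $V_b$.
\begin{enumerate}
    \item If $K$ is simply connected, then $\Gamma(K,V)\simeq V_b$.
    \item The object $\Gamma(K,V)$ is finite.
    \item Suppose $K=BS$ for a finite $p$-group $S$, and $V^{hS'}=0$ for all
    $1\ne S'\le S$. Then $V_{hS}$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $V$ is represented by a diagram $Y\colon K\to\hS_*$.

(1) For connected $p$-finite $L$, the diagonal $W\to W^L$ is an isomorphism for
$W=S^0$, and hence for all finite $W$. So $Y_b\to Y_b^L$ is an isomorphism on
cohomology, and therefore in $\hS$. Thus the cosimplicial object in \eqref{Tot} is
constant.

Consider next $K=BC_p$, and let $X$ be the unpointed colimit of $Y$. The spectral
sequence $H^*(C_p;H^*Y_b)\Rightarrow H^*X$ shows that $H^*X$ is finitely generated
over $H$. Using the translation action of $BC_p$ on itself, the part of $X^{BC_p}$
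over the identity component of $BC_p^{BC_p}$ splits as $BC_p\times Y^{hC_p}$. So
$H^*(Y^{hC_p})=\Fix H^*X$ by (P2), and this is finite dimensional by (P3). If
$Y^{hC_p}$ is a point, then the unit in (P3) is the restriction $H^*X\to H$ to the
base point section, whose kernel is $H^*(V_{hC_p})$. This proves (2) and (3) for
$BC_p$.

(2) Apply (1) to the universal cover, and then the case of $BC_p$ along a central
series of $\pi_1K$.

(3) We use induction on $|S|$, the case $S=1$ being trivial. Let $C\le S$ be central
of order $p$. Then $V_{hC}$ is finite. For $1\ne S''\le S/C$, Lemma \ref{Atomic}(2)
writes $(V_{hC})^{hS''}$ as a colimit of objects $V^{hS'}$, where $S'\le S$ maps
isomorphically to $S''$. So it vanishes, and the inductive hypothesis applies to the
action of $S/C$ on $V_{hC}$.
\end{proof}

\section{Finiteness of Homotopy Orbits}\label{Sec:Fin}

\begin{defn}
Let $B$ be admissible. A \emph{cell} over $B$ is a map $Y\to B$ with $Y$ connected and
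$p$-finite. An object of $\cW(B)$ is \emph{perfect} if it lies in the thick
subcategory generated by the objects $[Y]$, for $Y$ a cell. A space $X$ is
\emph{$p$-perfect} if $[X]\in\cW$ is perfect.
\end{defn}

In this section we show that perfectness can be checked on a fiber. Smith theory does
not apply to the fiber directly, since its cohomology is usually infinite. We shall
apply it to a finite object that records only the largest cells of the fiber.

\subsubsection*{Isolating the largest cells}

The \emph{size} of a connected $p$-finite space $K$ is the sequence
$(|\pi_iK|)_{i\ge1}$. We compare sizes at the \emph{highest} index where they differ.
This is a well-ordering, and each size is shared by only finitely many homotopy types.
Fix a well-ordering $\preceq$ of the homotopy types that refines it. Let
$\cT_{\preceq K}$ and $\cT_{\prec K}$ be the thick subcategories of $\cW$ generated by
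the $[Y]$ with $Y\preceq K$ and $Y\prec K$ respectively.

A map $K\to M$ of connected $p$-finite spaces is a \emph{quotient} if it is surjective
on all homotopy groups. Put $o(M)=\prod_i|\pi_iM|$. A quotient is either an
isomorphism or has $o(M)<o(K)$. In the second case we call it \emph{proper}, and then
$M\prec K$. For a subset $\sigma=\{m_1>\dots>m_r\}$ of $\{1,\dots,o(K)-1\}$, let
$Q_\sigma(K)$ be the space of chains of quotients
\[
    x=(K\to M_1\to\dots\to M_r),\qquad o(M_i)=m_i,
\]
and let $M_x$ be the last term of $x$. In particular, $Q_\varnothing(K)$ is a point,
with $M_x=K$.

\begin{lem}
The space $Q_\sigma(K)$ is $p$-finite.
\end{lem}

\begin{proof}
By forgetting the last term and using induction, we reduce to $|\sigma|=1$. There are
finitely many components. Choose a base point in $K$. The loop space at $K\to M$ is
the fiber of the restriction map $\Aut_\#(M)\to\Map_*(K,M)$, where $\Aut_\#(M)$
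consists of the pointed automorphisms inducing the identity on homotopy groups. By the
Postnikov tower, the homotopy groups of $\Aut_\#(M)$, including $\pi_0$, are built
from subquotients of the twisted cohomology groups
$\widetilde H^i(\tau_{<n}M;\pi_nM)$ with $i\le n$. So they are finite $p$-groups and
almost all vanish. As $\Map_*(K,M)$ is $p$-finite, the long exact sequence finishes
the proof.
\end{proof}

Deleting terms from a chain $x$ gives a chain $x'$ together with a map
$M_{x'}\to M_x$. This supplies the maps of the cube in the next definition.

\begin{defn}
For $W\in\hS_*$, let $N_KW$ be the total cofiber of the cube
\[
    \sigma\longmapsto\colim_{x\in Q_\sigma(K)}W^{M_x},
\]
whose terminal vertex is $W^K$.
\end{defn}

The construction is functorial for isomorphisms in $K$. By Lemma \ref{Atomic} it
preserves finite colimits in $W$, so it defines an exact functor
$N_K\colon\cW\to\cW$, which can also be applied fiberwise.

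\begin{lem}\label{Latching}
For $Y\preceq K$ we have $N_K[Y]\simeq[\Iso(K,Y)]$, and the canonical map
$[Y^K]\to N_K[Y]$ collapses the components of the non-invertible maps.
\end{lem}

\begin{proof}
Completion preserves colimits, so it suffices to show that the map of ordinary spaces
\[
    \colim_{\sigma\ne\varnothing}\ \colim_{x\in Q_\sigma(K)}Y^{M_x}\longrightarrow Y^K
\]
has empty fiber over isomorphisms and contractible fiber elsewhere. For
$f\colon K\to Y$, let $\mathcal Q_f$ be the category of factorizations $K\to M\to Y$
of $f$ through a proper quotient. The fiber over $f$ is the realization of the
semisimplicial space of chains in $\mathcal Q_f$ along which $o$ strictly decreases.
A morphism of $\mathcal Q_f$ either decreases $o$ or is invertible, so freely adding
degeneracies to this semisimplicial space gives the complete Segal space of
$\mathcal Q_f$. The fiber is thus the classifying space of $\mathcal Q_f$. It is
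empty if $f$ is invertible.

Otherwise, let $k$ be maximal such that $\pi_kf$ is not bijective. Since
$Y\preceq K$, we have $|\pi_kY|\le|\pi_kK|$, so $\pi_kf$ is not injective. For a
connected space $M$ over $Y$, let $M\to\overline M\to Y$ be the functorial
Moore--Postnikov factorization with
\[
    \pi_i\overline M=\begin{cases}
        \pi_iM & i<k,\\
        \im(\pi_kM\to\pi_kY) & i=k,\\
        \pi_iY & i>k.
    \end{cases}
\]
Then $K\to\overline K$ is a proper quotient. For $M\in\mathcal Q_f$, both maps
$K\to M\to Y$ are bijective on $\pi_i$ for $i>k$, so $M\to\overline M$ is a quotient.
The natural maps $M\to\overline M\leftarrow\overline K$ therefore lie in
$\mathcal Q_f$, and they connect its identity functor to a constant one.
\end{proof}

\subsubsection*{Cells over a base}

Fix an admissible space $B$. A cell factors uniquely as $Y\to C\to B$, where $C\to B$
is a connected finite cover and $Y\to C$ has connected fibers $Y_c$. Both $C$ and
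$Y_c$ are $p$-finite. The \emph{type} of the cell is the homotopy type of $Y_c$, and
its \emph{degree} is the degree of $C\to B$. Thus a cell of type $K$ is a pair
$(C,\alpha)$, consisting of a connected $p$-finite cover $C$ of $B$ and a map
$\alpha\colon C\to B\Aut(K)$. There are finitely many of these up to isomorphism. For
$Z\in\cW(B)$, put
\[
    N_YZ=\Gamma\big(C,\ c\mapsto N_{Y_c}Z_c\big)\ \in\ \cW.
\]
This is exact in $Z$ and functorial for isomorphisms of cells. In particular $UN_YZ$
is a local system on the admissible space $B\Aut_B(Y)$.

\begin{lem}\label{RelLatching}
Let $Y$ be a cell of type $K$ and let $Y'$ be another cell. If $Y'$ has type
$\prec K$, then $N_Y[Y']=0$. If $Y'$ has type $K$ and $\deg Y'\ge\deg Y$, then
$N_Y[Y']\simeq[\Iso_B(Y,Y')]$.
\end{lem}

\begin{proof}
Apply Lemma \ref{Latching} to each component of each fiber of $Y'\to B$, and take
sections over $C$. We get $N_Y[Y']=[J]$, where $J$ is the space of maps $Y\to Y'$
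over $B$ taking each $Y_c$ isomorphically onto a component of a fiber. In the first
case $J$ is empty. In the second case such a map is a cover of degree
$\deg Y/\deg Y'\le1$, hence an isomorphism.
\end{proof}

\begin{lem}\label{ProRep}
Let $Y$ be a cell of type $K$. There is a cofiltered system of maps
$\Delta_\lambda\to[Y]$ in $\cW(B)$, with cofibers in the stable subcategory generated
by the cells of type $\prec K$, such that
\[
    UN_Y(-)\simeq\colim_\lambda\map(\Delta_\lambda,-)
\]
as functors under $\map([Y],-)$.
\end{lem}

\begin{proof}
By Lemma \ref{Atomic}, $N_YZ$ is the total cofiber of the cube
$\sigma\mapsto\colim_x\Gamma(M_x,Z)$. Here $x$ runs over the $p$-finite space of
sections of $c\mapsto Q_\sigma(Y_c)$, and $M_x\to C$ is the resulting family of last
terms. For $\sigma\ne\varnothing$, this is a cell of type $\prec K$. By Lemma \ref{U}
and \eqref{Corep}, the functor $UN_Y$ is the cofiber of a map
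$\partial\to\map([Y],-)$, where $\partial$ is an iterated colimit of functors
$\map([M],-)$ with $M$ of type $\prec K$.

Let $\mathcal C$ be the stable subcategory generated by these $[M]$. The Yoneda
embedding extends to a fully faithful, colimit preserving functor from
$\mathrm{Ind}(\mathcal C^{\mathrm{op}})$ to the exact functors from $\cW(B)$ to
spectra. So $\partial$ is a filtered colimit of functors $\map(D_\lambda,-)$ with
$D_\lambda\in\mathcal C$. The map $\partial\to\map([Y],-)$ gives compatible maps
$[Y]\to D_\lambda$, and we let $\Delta_\lambda$ be their fibers.
\end{proof}

We draw two consequences. The first is for $B=\pt$.

\begin{cor}\label{Descend}
If $W\in\cT_{\preceq K}$ and $N_KW=0$, then $W\in\cT_{\prec K}$.
\end{cor}

\begin{proof}
A map $\Sigma^m[K]\to W$ in the Verdier quotient $\cT_{\preceq K}/\cT_{\prec K}$ is
represented by a diagram $\Sigma^m[K]\to W'\leftarrow W$, where the second map has
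cofiber in $\cT_{\prec K}$. By Lemma \ref{Latching}, $N_KW'=0$. So the first map
vanishes on some $\Sigma^m\Delta_\lambda$. As $\Delta_\lambda\to[K]$ is invertible in
the quotient, the given map is zero there. Since $[K]$ generates the quotient as a
thick subcategory, $W$ vanishes in it.
\end{proof}

\begin{cor}\label{Kill}
Let $Y$ be a cell of type $K$, and suppose that the local system $UN_YZ$ has a finite
filtration with free quotients. Then there is a map $Z\to Z'$ with $N_YZ'=0$, whose
fiber lies in the stable subcategory generated by $[Y]$ and the cells of type
$\prec K$.
\end{cor}

\begin{proof}
Let $x\in\pi_mUN_YZ$ be the generator of the first step of the filtration. It is
represented by a map $g\colon\Sigma^m\Delta_\lambda\to Z$. By Lemma
\ref{RelLatching},
\[
    UN_Y\Delta_\lambda\simeq UN_Y[Y]\simeq U[\Aut_B(Y)]
\]
is free. Its generator is represented by the identity of $[Y]$, and hence also by the
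identity of $\Delta_\lambda$. By naturality $UN_Y(g)$ takes the generator to $x$.
Replacing $Z$ by the cofiber of $g$ therefore shortens the filtration, and we conclude
by induction.
\end{proof}

\subsubsection*{The finiteness theorem}

\begin{thm}\label{Finiteness}
Let $B$ be admissible and let $b\in B$. If the fiber $Z_b$ of $Z\in\cW(B)$ is perfect,
then $Z$ is perfect.
\end{thm}

\begin{proof}
If $Z_b=0$, then $Z=0$. Otherwise, we use induction on the least $K$ with
$Z_b\in\cT_{\preceq K}$. Put $A=\Aut(K)$, and let $BP\to BA$ be the cover given by a
Sylow $p$-subgroup of $\pi_0A$. Then $BP$ is $p$-finite. Define $V(Z)\in\cW(B)$
fiberwise by
\[
    V(Z)_b=(N_KZ_b)_{hP}.
\]
By Lemma \ref{Latching}, the exact functor $(N_K-)_{hP}$ kills $\cT_{\prec K}$ and
takes $[K]$ to a finite sum of copies of $S^0$. So $V(Z)$ has finite fibers. By Lemma
\ref{Atomic}(2), for a connected $p$-finite cover $C$ of $B$ we have, naturally in
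$C$,
\begin{equation}\label{Strata}
    \Gamma(C,V(Z))\simeq\colim_{\alpha\in\Map(C,BP)}N_{(C,\alpha)}Z.
\end{equation}

List the cells of type $K$, up to isomorphism, as $Y_1,\dots,Y_r$, with non-decreasing
degrees. We shall make the objects $N_{Y_j}Z$ vanish one at a time, by changes to $Z$
that keep $Z_b$ in $\cT_{\preceq K}$ and do not affect whether $Z$ is perfect.

Suppose that $N_{Y_i}Z=0$ for $i<j$. Let $C$ be the cover underlying $Y_j$, let $D$ be
its group of deck transformations, and let $S\le D$ be a Sylow $p$-subgroup. By
Proposition \ref{Smith}(2), $\Gamma(C,V(Z))$ is finite. For $1\ne S'\le S$, the cover
$C/S'$ is $p$-finite and has smaller degree than $C$. So \eqref{Strata} gives
\[
    \Gamma(C,V(Z))^{hS'}\simeq\Gamma(C/S',V(Z))=0.
\]
By Proposition \ref{Smith}(3), the object $\Gamma(C,V(Z))_{hS}$ is finite. Now
consider the finite cover
\[
    \Map(C,BP)_{hS}\longrightarrow\Map(C,BA)_{hS}\longrightarrow\Map(C,BA)_{hD}.
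\]
Its source is $p$-finite. Each fiber of the first map is the fixed set of the
$p$-group $\pi_1C$ on a set of order prime to $p$, and the second map has degree
$[D:S]$. So all fibers of the composite have order congruent to
$[\pi_0A:\pi_0P]\,[D:S]\not\equiv0$ modulo $p$. The target is the space of cells of
type $K$ whose cover is isomorphic to $C$, and one of its components is
$B\Aut_B(Y_j)$. It carries the local system $Y\mapsto UN_YZ$. By \eqref{Strata} and
Lemma \ref{U}, the colimit of this local system over the source is
$U(\Gamma(C,V(Z))_{hS})$, which has finite dimensional homology.

By Lemma \ref{Nakayama}, we can now apply Corollary \ref{Kill} to $Y_j$ and
$Z\oplus\Sigma Z$. We get a map $Z\oplus\Sigma Z\to Z'$ with $N_{Y_j}Z'=0$, whose
fiber is built from $[Y_j]$ and cells of type $\prec K$. By Lemma \ref{RelLatching},
$N_{Y_i}$ kills this fiber for $i<j$, so $N_{Y_i}Z'=0$ for all $i\le j$. Moreover
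$Z'_b\in\cT_{\preceq K}$, and $Z'$ is perfect if and only if $Z$ is. We replace $Z$ by
$Z'$.

After $r$ steps, \eqref{Strata} vanishes for every $C$. Taking $C$ to be the universal
cover, Proposition \ref{Smith}(1) gives $V(Z)_b=0$. Hence $N_KZ_b=0$ by Lemma
\ref{Nakayama}, and $Z_b\in\cT_{\prec K}$ by Corollary \ref{Descend}. So either
$Z_b=0$ or $Z_b\in\cT_{\preceq K'}$ for some $K'\prec K$, and $Z$ is perfect by
induction.
\end{proof}

\begin{cor}\label{Closure}
The $p$-perfect spaces are closed under finite colimits, retracts and $\pi$-finite
colimits. In particular, every space in $\Sall$ is $p$-perfect.
\end{cor}

\begin{proof}
Only $\pi$-finite colimits need an argument, and we may assume that the indexing space
$B$ is connected. If $B$ is admissible, we apply Theorem \ref{Finiteness} and note that
the colimit functor $\cW(B)\to\cW$ takes cells to cells. In general, the universal
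cover of $B$ is a product $B'\times B''$, where $B'$ is $p$-finite and the homotopy
groups of $B''$ have order prime to $p$. A colimit over $B$ is computed in three
stages, over $B''$, $B'$ and $B\pi_1B$. The last two spaces are admissible. For $B''$,
the inclusion of a fiber in the total space is a cohomology isomorphism by the Serre
spectral sequence, and so an isomorphism in $\hS$.
\end{proof}

\section{Counting Cells}\label{Sec:Count}

We now attach to each perfect object a formal sum of cells. We first describe numerical
invariants that determine such a sum, and then show that a sum with the correct
invariants exists.

\subsubsection*{Marks}

Let $E\to Q$ be a map of $p$-finite spaces with connected fibers. Put
\[
    \Psi_E(W)=\colim_{x\in Q}W^{E_x}.
\]
This defines an endofunctor of $\cF$ and an exact endofunctor of $\cW$, with
$\Psi_E[Y]=[\Psi_EY]$. The \emph{mark} of a perfect object $W\in\cW$ at $E$ is the
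integer
\[
    \phi_E(W)=\sum_i(-1)^i\dim_{\QQ_p}\big(\pi_iU\Psi_EW\big)[1/p].
\]
For $p$-finite $Y$, the groups in this sum are concentrated in degree $0$, and
$\phi_E[Y]=|\pi_0\Psi_EY|$. So the marks are finite. They are additive in cofiber
sequences, and they extend to the idempotent completion of the category of perfect
objects.

We also view $\phi_E$ as a linear functional on $\bA\otimes\QQ_p$, with
$\phi_E\cls Y=\phi_E[Y]$. For a disconnected $p$-finite space $Y$, we write $\cls Y$
for the sum of its components.

\begin{lem}\label{Independent}
If all marks of $a\in\bA\otimes\QQ_p$ vanish, then $a=0$. If all of them are rational,
then $a\in\bA\otimes\QQ$.
\end{lem}

\begin{proof}
Let $E_\sigma\to Q_\sigma(K)$ be the family $x\mapsto M_x$, and put
$\nu_K=\sum_\sigma(-1)^{|\sigma|}\phi_{E_\sigma}$. By Lemma \ref{Latching},
$\nu_K\cls Y=|\pi_0\Iso(K,Y)|$ for $Y\preceq K$. If $K$ is the largest space occurring
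in $a$, its coefficient is therefore $\nu_K(a)/|\pi_0\Aut(K)|$. Both claims follow by
induction on the number of terms of $a$.
\end{proof}

\subsubsection*{Idempotents}

To handle retracts, we need to write the rank of an idempotent in terms of fixed points
that can be realized by spaces. Let $\fix(f,\Phi)$ denote the number of fixed points of
$\Phi(f)$, for an endomorphism $f$ and a functor $\Phi$ to finite sets. The next lemma
is a version of the classical Frobenius invariance of the trace of an idempotent (see
\cite{Bass}).

\begin{lem}\label{Frobenius}
Let $\mathcal C$ be a finite ordinary category and let $e=\sum_fa_ff$ be an idempotent
in the category algebra $\ZZ_p\mathcal C$. For every functor $\Phi$ from $\mathcal C$ to
finite sets and every $k\ge0$, the rank of $e$ on
$\bigoplus_{Y\in\mathcal C}\ZZ_p[\Phi Y]$ is
\[
    \sum_{f\ \mathrm{endomorphism}}a_f\fix(f^{p^k},\Phi).
\]
\end{lem}

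\begin{proof}
The displayed expression defines a linear functional $t_k$ on $\ZZ_p\mathcal C$, which
satisfies $t_k(xy)=t_k(yx)$. We claim that for all $x=\sum a_ff$ and $r\ge1$,
\[
    t_k(x^{p^r})\equiv t_{k+1}(x^{p^{r-1}})\pmod{p^r}.
\]
Expand $x^{p^r}$ as a sum over words in the morphisms, and group the words into
rotation orbits. An orbit of size $p^s$ is that of $w^{p^{r-s}}$, for an aperiodic word
$w$ of length $p^s$. It contributes $p^sa_w^{p^{r-s}}t_k(w^{p^{r-s}})$, where $a_w$ is
the product of the coefficients in $w$. For $s=r$ this vanishes modulo $p^r$. For
$s<r$, the orbit of $w^{p^{r-s-1}}$ contributes
$p^sa_w^{p^{r-s-1}}t_k(w^{p^{r-s}})$ to the right hand side, and these are all the terms
there. As $a_w^{p^{r-s}}\equiv a_w^{p^{r-s-1}}$ modulo $p^{r-s}$, the claim follows.

Taking $x=e$ and letting $r$ grow, we get $t_k(e)=t_{k+1}(e)$. Finally, $t_0(e)$ is the
trace of $e$, which is its rank.
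\end{proof}

\begin{lem}\label{FixedPart}
Let $Y\to B$ be a map of $p$-finite spaces, let $b\in B$, and let $f$ be an endomorphism
of $Y$ over $B$. There is a $p$-finite space $Y^{(f)}$ over $B$ such that, for all
large $k$,
\[
    |\Phi(Y^{(f)})|=\fix(f^{p^k},\Phi),
\]
where $\Phi$ is any of the functors sending $Y$ to $\pi_0\Psi_E(Y)$,
$\pi_0\Psi_E(Y_b)$ or $\pi_0\Map(\TT^n,Y)$.
\end{lem}

\begin{proof}
Let $Y_\infty$ be the limit of the tower $\cdots\xrightarrow fY\xrightarrow fY$. Passage
to the fiber, $\Psi_E$ and $\Map(\TT^n,-)$ commute with this limit. As all homotopy
groups are finite, there are no $\lim^1$ terms. So $Y_\infty$ is $p$-finite, and
$\Phi(Y_\infty)$ is the set of periodic points of $\Phi(f)$.

The map $f$ induces an automorphism of $Y_\infty$ over $B$. Choose $a$ such that
$f^{p^a}$ has order $m$ prime to $p$ in $\pi_0\Aut_B(Y_\infty)$. The higher homotopy
groups of $\Aut_B(Y_\infty)$ are $p$-groups, so by obstruction theory this element is
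realized by an action of $C_m$ on $Y_\infty$ over $B$. Put $Y^{(f)}=Y_\infty^{hC_m}$.

Since $B$ and $Q$ are $p$-finite, we have $B^{BC_m}\simeq B$ and $Q^{BC_m}\simeq Q$.
Hence $Y^{(f)}$ lies over $B$, and the three operations above commute with
$(-)^{hC_m}$. For any $p$-finite space $L$ with a $C_m$-action, $L^{hC_m}$ is $p$-finite
and $\pi_0(L^{hC_m})=(\pi_0L)^{C_m}$, by the Schur--Zassenhaus theorem and obstruction
theory. Thus $\Phi(Y^{(f)})=\Phi(Y_\infty)^{C_m}$, which is the fixed set of
$\Phi(f^{p^k})$ for every $k\ge a$.
\end{proof}

\begin{prop}\label{Span}
Let $B$ be connected and $p$-finite, and let $Z\in\cW(B)$ be perfect. There are finitely
many $p$-finite spaces $L_j$ over $B$ and numbers $a_j\in\ZZ_p$ such that, for all $E$,
\[
    \phi_E(\colim_BZ)=\sum_ja_j\phi_E[L_j]
    \qquad\text{and}\qquad
    \phi_E(Z_b)=\sum_ja_j\phi_E[(L_j)_b].
\]
\end{prop}

\begin{proof}
By \eqref{Corep} and Lemma \ref{U}, for cells $Y,Y'$ we have
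\[
    \map([Y],[Y'])\simeq\big(\Sigma^\infty_+\Map_B(Y,Y')\big)^\wedge_p.
\]
So the endomorphism ring spectrum $R$ of a finite sum of cells $\bigoplus_i[Y_i]$ is
connective. Additive maps between finitely generated $\ZZ_p$-modules are
$\ZZ_p$-linear, so $\pi_0R=\ZZ_p\mathcal C$ as a ring, where $\mathcal C$ is the
category whose objects are the indices $i$ and whose morphisms are the homotopy classes
of maps $Y_i\to Y_{i'}$ over $B$.

The object $Z$ lies in the thick subcategory generated by such a sum. The idempotent
completion of this subcategory is the category of perfect $R$-modules. As $R$ is
connective, its $K_0$ is generated by the retracts of finite free modules. Since marks
are additive, we may assume, after repeating some of the $Y_i$, that $Z$ is the image of
an idempotent $e=\sum a_ff\in\ZZ_p\mathcal C$.

The two marks in question are then the ranks of $e$ on $\bigoplus_i\ZZ_p[\Phi Y_i]$, for
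$\Phi(Y)=\pi_0\Psi_E(Y)$ and $\Phi(Y)=\pi_0\Psi_E(Y_b)$ respectively. By Lemmas
\ref{Frobenius} and \ref{FixedPart}, we can take the spaces $Y_i^{(f)}$ with the
coefficients $a_f$, where $f\colon i\to i$ runs over the endomorphisms in $\mathcal C$.
\end{proof}

By Proposition \ref{Span} for $B=\pt$ and Lemma \ref{Independent}, the following makes
sense, since $\QQ\cap\ZZ_p=\ZZ_{(p)}$.

\begin{defn}
For a perfect $W\in\cW$, let $\cls W\in\bA\otimes\ZZ_{(p)}$ be the unique element with
the same marks as $W$. For a $p$-perfect space $X$, put
$\cls X=\cls{[X]}=\sum_Ka_K(X)\cls K$ and $\norm X=\sum_Ka_K(X)|K|$.
\end{defn}

By uniqueness, $\cls-$ is additive and agrees with the earlier notation on $p$-finite
spaces. The same definition applies to the image of an idempotent $e=\sum a_ff$ on
$\bigoplus_i[Y_i]$, and the last proof gives
\begin{equation}\label{Idem}
    \cls{\im e}=\sum_{f\colon i\to i}a_f\cls{Y_i^{(f)}}.
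\end{equation}

\subsubsection*{Multiplicativity and extrapolation}

\begin{prop}\label{Mult}
Let $Y\in\Sbg$ and $c\in\QQ$, and let $F$ be a diagram of $p$-perfect spaces on $Y$ with
$\norm{F_y}=c$ for all $y$. Then $X=\colim_YF$ is $p$-perfect and $\norm X=c\norm Y$.
\end{prop}

\begin{proof}
First let $Y=B$ be connected and $p$-finite. By Theorem \ref{Finiteness}, the object
$[X]\in\cW(B)$ is perfect. Proposition \ref{Span} and Lemma \ref{Independent} give
$\cls X=\sum a_j\cls{L_j}$ and $\cls{F_b}=\sum a_j\cls{(L_j)_b}$ in $\bA\otimes\QQ_p$.
The homotopy cardinality satisfies $|L_j|=|B|\,|(L_j)_b|$, so
$\norm X=|B|\,\norm{F_b}$.

Now consider the class of $Y\in\Sbg$ for which the proposition holds for all $F$ and
$c$. It contains the empty space and the point. It is closed under pushouts, since a
pushout decomposition of $Y$ induces one of $X$. Suppose that $Y=\colim_BY_b$, with $B$
connected and $p$-finite and $Y_b$ in the class. Then $X=\colim_B\colim_{Y_b}F$ is
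$p$-perfect, and two applications of the first paragraph give
\[
    \norm X=|B|\cdot c\,\norm{Y_b}=c\,\norm Y.
\]
So the class is all of $\Sbg$.
\end{proof}

The same induction on $Y$ shows that $X$ lies in $\Sbg$, or in $\Sall$, whenever all the
$F_y$ do.

\begin{proof}[Proof of Theorem \ref{C}]
By Corollary \ref{Closure}, the invariant $\cls-$ is defined on $\Sall$, and (1) follows
from Proposition \ref{Mult}. Part (3) follows from (2) and Theorem \ref{YanB}.

We prove (2). By induction and the Serre spectral sequence, the integral homology groups
of $X\in\Sall$ are finitely generated. By Lemma \ref{U}, the natural map
$\Sigma^\infty_+X\to U[X]$ is then a $p$-completion. For $n=0$, the claim is the
equality of the marks at $E=Q=\pt$. For $n\ge1$, it suffices to show that the
$K(n)$-Euler characteristic of $UW$ is the value on $\cls W$ of the functional
$\cls K\mapsto|[\TT^n,K]|$, for every perfect $W\in\cW$. As in Proposition \ref{Span},
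we may take $W=\im e$.

Let $E_n$ be a Lubin--Tate spectrum of height $n$. We use Lurie's character theorem
\cite[\S\S4.7--4.8]{Ell3} (see also \cite[\S1]{BM}): for $p$-finite $Y$, the
$E_n^*$-module $E_n^*(Y)$ is finitely generated, and there is a faithfully flat
$E_n^0[1/p]$-algebra $C_0$, independent of $Y$, with natural isomorphisms
\[
    C_0\otimes_{E_n^0}E_n^0(Y)\cong C_0^{[\TT^n,Y]},\qquad
    C_0\otimes_{E_n^0}E_n^1(Y)=0.
\]
The ring $E_n^0$ is regular and local, so its finitely generated modules have finite
free resolutions. The $K(n)$-Euler characteristic of $UW$ is therefore the rank of
$E_n^0(UW)$ minus the rank of $E_n^1(UW)$. By the character theorem, this is the rank of
$e$ on $\bigoplus_i\ZZ_p[\Phi Y_i]$ for $\Phi(Y)=[\TT^n,Y]$. By Lemmas \ref{Frobenius}
and \ref{FixedPart} it equals $\sum_fa_f|[\TT^n,Y_i^{(f)}]|$, and we conclude by
\eqref{Idem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
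The function $\norm-$ is additive and extends the homotopy cardinality of $p$-finite
spaces. Proposition \ref{Mult} and the observation following it give (3), and (2) is the
case $Y=BG$. Given a second function satisfying (1) and (2), consider the spaces on
which the two functions agree and take a value in $\ZZ[1/p]$. They include the point and
are closed under finite and $p$-finite colimits, so they exhaust $\Sbg$.
\end{proof}

\section{Examples of $\cls X$}\label{Sec:Ex}

\subsubsection*{Small spaces and classifying spaces}

By additivity, the class of a space in $\Ssm$ has integer coefficients. This gives a
proof, for $\Ssm$, of the freeness statement proposed in \cite{Ber}.

\begin{cor}\label{K0}
The invariant $\cls-\colon\Ssm\to\bA$ is the universal additive function. That is, every
function from homotopy types of connected $p$-finite spaces to an abelian group has a
unique additive extension to $\Ssm$.
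\end{cor}

\begin{proof}
Extend the function linearly to $\bA$ and compose with $\cls-$. Uniqueness holds because
the connected $p$-finite spaces generate $\Ssm$ under finite colimits.
\end{proof}

\begin{example}
For a prime $q\ne p$, the completion of $BC_q$ is a point, so $\norm{BC_q}=1$. The fiber
sequence $C_q\to\pt\to BC_q$ thus shows that the base in Theorem \ref{C}(1) cannot be an
arbitrary space of $\Sall$. More generally, for odd $p$ and a finite group $G$, Theorem
\ref{C}(3) and the computation in \cite[\S3]{Yan} identify $\norm{BG}$ with the
proportion of elements of $G$ whose order is prime to $p$.
\end{example}

\subsubsection*{A space with a fractional number of cells}

To prove Theorem \ref{B}, we let $C_p$ act on a wedge by permuting only a part of each
summand. The splitting we use is a standard one (compare \cite{HK}).

Let $V$ be the additive group of $\FF_{p^2}$, put $m=p^2-1$, and let $R=\Sigma^2BV$.
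Consider the self-map $t=\sum_g\Sigma^2Bg$ of $R$, where $g$ runs over
$\FF_{p^2}^\times$ acting by multiplication. The reduced integral homology groups of $R$
are finite $p$-groups, and $t/m$ acts on them as an idempotent. Let $R_0$ and $R_1$ be
the mapping telescopes of $t$ and $m-t$. The map $R\to R_0\vee R_1$ induced by the pinch
map is an integral homology isomorphism of simply connected spaces, hence an
equivalence. Put
\[
    F=R_0^{\vee p}\vee R_1^{\vee p}\simeq R^{\vee p}\ \in\ \Ssm.
\]
Let $C_p$ act trivially on $R_0^{\vee p}$ and permute the copies of $R_1$ cyclically.

\begin{prop}\label{Fraction}
The space $X=F\hq C_p$ has class
\[
    \cls X=\cls{BC_p}+\frac pm\Big(\cls{BC_p^3}-\cls{BC_p}\Big)
    +\frac{m-1}m\Big(\cls{BC_p^2}-\cls\pt\Big).
\]
\end{prop}

\begin{proof}
Let $L$ be connected and $p$-finite, and consider the idempotent $e=\frac1m\sum_gg$ on
$[BV\times L]$. Every $g$ has order prime to $p$, and for $g\ne1$ it fixes only
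$0\in V$. So $(BV\times L)^{(g)}\simeq L$ for $g\ne1$, and \eqref{Idem} gives
\[
    \cls{\im e}=\frac1m\cls{BV\times L}+\frac{m-1}m\cls L.
\]
We have $\Sigma^2[BV\times L]\simeq\Sigma^2[L]\oplus\widehat{R\wedge L_+}$, and the
resulting map $\Sigma^2\im e\to\Sigma^2[L]\oplus\widehat{R_0\wedge L_+}$ is an
isomorphism on cohomology. It is therefore an isomorphism: if $W$ is its cofiber in the
idempotent completion, then $W\oplus\Sigma W$ lies in $\cW$ and has no cohomology. Hence
\[
    \cls{R_0\wedge L_+}-\cls\pt=\frac1m\Big(\cls{BV\times L}-\cls L\Big).
\]
Taking $L=\pt$ and using $R\simeq R_0\vee R_1$, we also get
$\cls{R_1}-\cls\pt=\frac{m-1}m(\cls{BV}-\cls\pt)$. Finally, the cofiber of the base point
section $BC_p\to X$ is $(R_0\wedge BC_{p+})^{\vee p}\vee R_1$, and the formula follows
by additivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The coefficient of $\cls{BC_p^3}$ in $\cls X$ is $p/(p^2-1)$, which is not an integer.
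So $X\notin\Ssm$ by Corollary \ref{K0}.
\end{proof}

The denominator $m$ disappears on passing to cardinalities. Proposition \ref{Fraction}
gives $\norm X=1/p-m/p^2$, while $\norm F=1-m/p$ by additivity. Thus
$\norm X=\norm F/p$, as Theorem \ref{A} requires.

\end{document}
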